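\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Var}{\mathrm{Var}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Recovering a stationary process from its persistence diagram]{The limiting persistence diagram \\ determines a reversible Markov chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The normalized sublevel set persistence diagram of a stationary ergodic time series converges to a deterministic probability measure. We ask how much of the law of the series this measure retains. Our main result is that it determines every stationary reversible Markov chain on the real line whose consecutive values differ, with no assumption on densities, moments or mixing. Reversibility cannot be dropped. However, if each bar also records whether its minimum precedes its maximum, then every Markov chain with a continuous positive density is determined. We further show that the diagram of an increasing transformation of an ergodic Gaussian sequence determines both the transformation and the whole correlation function. Goodness-of-fit tests based on the diagram are therefore consistent against all alternatives within these classes. For reversible chains with a Lipschitz density bounded above and below, we prove a bi-Lipschitz form of the main result, and deduce that transition frequencies can be estimated from the diagram alone at the optimal rate $n^{-1/2}$.
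\end{abstract}

\maketitle

\section{Introduction}

Persistence diagrams are used as test statistics for spatial data \citep{biscio2020, krebs2022} and as features of physiological time series \citep{chung2021}. The probability theory behind these uses has concentrated on laws of large numbers and fluctuations; see \citet{hiraoka2018}, \citet{kanazawa2024} and \citet{tada2026}. For a stationary ergodic sequence, \citet{thomas2024} proved that the normalized sublevel set diagram converges almost surely to a probability measure $\xi_0$. He computed $\xi_0$ for i.i.d.\ sequences and obtained a central limit theorem under $\rho$-mixing. In continuous time, expected diagrams have been studied for Brownian motion and related processes \citep{baryshnikov2019, perez2023}.

Such results calibrate a test, but they do not say what it can detect. That depends on whether different models have different limits $\xi_0$, and there is reason to be doubtful. The diagram discards every observation that is not a local extremum, and it forgets the order in which the bars occur. It is also far from injective on individual paths \citep{curry2018}.

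The closest earlier work on this question comes from fatigue analysis, where the pairing of minima with maxima is known as rainflow counting \citep{rychlik1987}. For Markov loads with finitely many levels, \citet{frendahl1993} computed the expected rainflow matrix. In that finite setting, \citet{rychlik1996} recovered the transition matrix of a time-reversible chain of \emph{turning points} from its rainflow matrix, and \citet{johannesson1999} treated the asymmetric rainflow matrix, which records the orientation of each cycle. These inversions are recursions over the levels, and on a continuous state space such a recursion has no first step. We know of no earlier uniqueness theorem for the observed chain on a general real state space.

In this article we prove that $\xi_0$ is a complete invariant of stationary reversible Markov chains on $\R$ with $\P(X_0=X_1)=0$. The state space may be continuous, discrete or singular, and the chain may return exactly to its earlier values. Equivalently, an electrical network on the line is determined by its effective conductances between left and right half-lines. Without reversibility the statement is false: we exhibit dependent Markov chains with exactly the diagram of white noise. Once the bars are marked with the chirality of \citet{baryshnikov2019}, however, the diagram determines every chain with a continuous positive density. Outside the Markov setting, we show that $\xi_0$ determines a transformed Gaussian sequence with unknown marginal and arbitrary memory. Finally, for regular reversible chains we show that passing from the data to the diagram does not change the minimax rate for estimating transition frequencies.

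The main proof rests on one observation. The bar that dies at a local maximum is born at the higher of the two valley floors beside it. For a reversible chain without ties, these floors are conditionally i.i.d., so taking a square root recovers the law of each. We show that an exact substitute for the square root survives in the presence of ties. A decomposition of paths into expanding zigzags then leads from the laws of the valley floors to the transition kernel. These zigzags are familiar as the residual of a rainflow count, and the last step uses ladder kernels, as in the fluctuation theory of random walks.

Section~\ref{s:background} describes the limiting diagram and the excursions of a Markov chain. Section~\ref{s:ident} contains the uniqueness results (Theorems~\ref{t:main}, \ref{t:chiral} and \ref{t:gauss}), with examples and their consequence for testing (Corollary~\ref{c:test}). Stability and rates are the subject of Section~\ref{s:rates} (Theorems~\ref{t:stable} and \ref{t:rate}). Open questions appear in Section~\ref{s:discuss}. The auxiliary results and the theorems of Section~\ref{s:rates} are proved in Section~\ref{s:proofs}.

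\section{Background}\label{s:background}

We first express the limiting diagram in terms of the underlying process, and then introduce the exit probabilities through which it is inverted. We write $x\wedge y$ and $x\vee y$ for the minimum and maximum, $\Rightarrow$ for weak convergence, and $d_s$ for the Lebesgue--Stieltjes measure in the variable $s$. We use the convention $0/0=0$.

\subsection{Persistence and crossings}

Given $X_1,\dots,X_n$, filter the path graph on $\{1,\dots,n\}$ by adding vertex $i$ at level $X_i$ and each edge at the larger level of its endpoints. A component is born at its minimum. When two components merge, the one born later dies. Let $\xi_{0,n}$ be the counting measure of the finite bars $(b,d)$, a measure on $\Delta:=\{(b,d)\in\R^2:b<d\}$. For $s\le t$, the persistent Betti number $\beta_{0,n}^{s,t}$ is the number of maximal runs of values $\le t$ that contain a value $\le s$ \citep[Proposition 2.1]{thomas2024}. It exceeds $\xi_{0,n}((-\infty,s]\times(t,\infty))$ by at most one, because of the infinite bar.

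Throughout, $\X=(X_n)_{n\in\Z}$ is a strictly stationary real sequence with marginal law $\mu$, and we assume that
\begin{equation}\label{e:nohold}
\P(X_0=X_1)=0 .
\end{equation}
Values that are not adjacent may coincide. The intensity of upcrossings of $(s,t]$ is
\begin{equation}\label{e:beta}
\beta(s,t):=\sum_{k\ge1}\P\big(X_0\le s;\ X_1,\dots,X_{k-1}\in(s,t];\ X_k>t\big),\qquad s\le t .
\end{equation}
Let $m^-$ be the infimum of $X_{-1},X_{-2},\dots$ before the first of these values that is $\ge X_0$. Let $m^+$ be the infimum of $X_1,X_2,\dots$ before the first of these values that is $>X_0$. We define
\[
\xi(A):=\P\big(X_{-1}<X_0>X_1,\ (m^-\vee m^+,X_0)\in A\big),\qquad \lambda:=\P(X_{-1}<X_0>X_1),
\]
and call $\xi_0:=\xi/\lambda$ the \emph{limiting diagram} of $\X$. When $\mu$ has a density, part (iv) below is Theorem~3.1 of \citet{thomas2024}. We include a proof because we do not assume a density.

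\begin{proposition}\label{p:limit}
We have $\lambda>0$, and $\xi_0$ is a probability measure on $\Delta$. Moreover:
\begin{enumerate}
\item[(i)] For Borel $A\subset(s,\infty)$ we have $\xi((-\infty,s]\times A)=\P(E_s,\,X_0\in A)$. Here $E_s$ is the event that $X_{-1},X_{-2},\dots$ enters $(-\infty,s]$ before $[X_0,\infty)$ and $X_1,X_2,\dots$ enters $(-\infty,s]$ before $(X_0,\infty)$.
\item[(ii)] $\xi((-\infty,s]\times(t,\infty))=\beta(s,t)$ for $s\le t$, and these values determine $\xi$.
\item[(iii)] The measure associated with $-\X$ is the image of $\xi$ under $(b,d)\mapsto(-d,-b)$. In particular, the birth marginal of $\xi$ is $\P(X_{-1}>X_0<X_1,\ X_0\in\cdot\,)$.
\item[(iv)] If $\X$ is ergodic, then $\xi_{0,n}/\xi_{0,n}(\Delta)\Rightarrow\xi_0$ a.s.
\end{enumerate}
\end{proposition}

We refer to the statement obtained by applying a result to $-\X$ as its \emph{mirror image}.

\subsection{Markov chains and excursions}

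Suppose now that $\X$ is a Markov chain with kernel $P$. Let $\P_x$ be its law started at $x$, and let $q$ be the law of $(X_0,X_1)$. The chain is \emph{reversible} if $q$ is symmetric. Put $u(x):=P(x,(x,\infty))$ and $v(x):=P(x,(-\infty,x))$. By \eqref{e:nohold}, $u+v=1$ $\mu$-a.e.

For $s<t$, let $\tau$ be the first $n\ge1$ with $X_n\notin(s,t)$. Events involving $X_\tau$ are understood to include $\tau<\infty$. Define the following functions of $(s,t)$:
\begin{align*}
e^-&:=\P_t(X_\tau=s), & p^-&:=\P_t(X_\tau\le s), & w^-&:=1-\P_t(X_\tau=t),\\
e^+&:=\P_s(X_\tau=t), & p^+&:=\P_s(X_\tau\ge t), & w^+&:=1-\P_s(X_\tau=s).
\end{align*}
Note that $e^\pm\le p^\pm\le w^\pm$. We set $H^\pm:=(p^\pm)^2/w^\pm$, so that $H^\pm\le p^\pm$, and $H^\pm>0$ exactly when $p^\pm>0$. We also need the kernels of paths that stay strictly between their endpoints,
\begin{align*}
R^+(s,A)&:=\sum_{n\ge1}\P_s\big(X_n\in A\cap(s,\infty);\ s<X_j<X_n\text{ for }0<j<n\big),\\
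R^-(t,A)&:=\sum_{n\ge1}\P_t\big(X_n\in A\cap(-\infty,t);\ X_n<X_j<t\text{ for }0<j<n\big).
\end{align*}
Thus $R^+(s,\{t\})=e^+(s,t)$ and $R^-(t,\{s\})=e^-(s,t)$.

\begin{lemma}\label{l:exc}
For $\mu$-a.e.\ $t$, the functions $p^-(\cdot,t)$, $w^-(\cdot,t)$ and $H^-(\cdot,t)$ are nondecreasing and right-continuous on $(-\infty,t)$, we have $p^-(t-,t)=v(t)$, and
\begin{equation}\label{e:down}
d_sp^-=\frac{p^+}{w^+}\,R^-(t,ds),\qquad d_sw^-=\frac{e^+}{w^+}\,R^-(t,ds).
\end{equation}
For $\mu$-a.e.\ $s$, the functions $p^+(s,\cdot)$, $w^+(s,\cdot)$ and $H^+(s,\cdot)$ are nonincreasing and left-continuous on $(s,\infty)$, we have $p^+(s,s+)=u(s)$, and
\begin{equation}\label{e:up}
-d_tp^+=\frac{p^-}{w^-}\,R^+(s,dt),\qquad -d_tw^+=\frac{e^-}{w^-}\,R^+(s,dt).
\end{equation}
If the chain is reversible, then also
\begin{equation}\label{e:pos}
p^-p^+>0\quad\text{a.e.\ for both }\mu(dt)R^-(t,ds)\text{ and }\mu(ds)R^+(s,dt).
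\end{equation}
\end{lemma}

When we compare two chains, we use an \emph{absorbing null set}. By this we mean a set $N$ that is null for both marginals and that neither chain can enter from outside $N$. If the marginals are equivalent, every null set $N_0$ lies in such a set. Indeed, let $N_{k+1}$ consist of $N_k$ and the points from which either kernel charges $N_k$. Each $N_k$ is null by stationarity, and we take $N=\bigcup_kN_k$.

\section{Identifiability}\label{s:ident}

In this section we recover a process from its limiting diagram. We begin with reversible chains, and afterwards remove first reversibility and then the Markov property. Primes mark the objects attached to a second process $\X'$.

\begin{theorem}\label{t:main}
Let $\X$ and $\X'$ be stationary reversible Markov chains on $\R$ that satisfy \eqref{e:nohold}. If $\xi_0=\xi_0'$, then $\X$ and $\X'$ have the same law.
\end{theorem}

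We will see that the diagram displays the functions $H^\pm$. If the kernel has no atoms, then $w^\pm=1$ and $p^\pm=\sqrt{H^\pm}$. In general $w^\pm$ is unknown, and the next lemma replaces the square root. It shows that the necessary correction can be read from the relative jumps
\[
\theta^-(s,t):=\frac{H^-(s-,t)}{H^-(s,t)},\qquad \theta^+(s,t):=\frac{H^+(s,t+)}{H^+(s,t)} .
\]

\begin{lemma}\label{l:root}
For $\mu$-a.e.\ $t$ and every $s_0<t$ with $H^-(s_0,t)>0$, we have
\begin{equation}\label{e:root}
\frac{d_sH^-}{H^-}=\Big(1+\sqrt{\theta^-\theta^+}\Big)\frac{d_sp^-}{p^-}\qquad\text{as measures on }(s_0,t).
\end{equation}
\end{lemma}

The second ingredient leads from the exit probabilities to the kernel. Neither ingredient requires reversibility, and both are proved in Section~\ref{s:proofs}.

\begin{proposition}\label{p:kernel}
Let $\X$ and $\X'$ be stationary Markov chains with equivalent marginals, both satisfying \eqref{e:nohold} and \eqref{e:pos}. Suppose that the functions $p^-(\cdot,x)$, $H^-(\cdot,x)$, $p^+(x,\cdot)$ and $H^+(x,\cdot)$ are the same for both chains, for $\mu$-a.e.\ $x$. Then $P(x,\cdot)=P'(x,\cdot)$ for $\mu$-a.e.\ $x$.
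\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Given $X_0=x$, the future and the reversed past are independent, and both have law $\P_x$. Hence the birth and death marginals of $\xi$ are $u^2\mu$ and $v^2\mu$. Let $f_b$ and $f_d$ be the densities of the birth and death marginals of $\xi_0$ with respect to their sum $\nu_0$. Since $u+v=1$,
\begin{equation}\label{e:marginal}
\lambda^{-1}\mu=\big(\sqrt{f_b}+\sqrt{f_d}\big)^2\,\nu_0,\qquad u=\frac{\sqrt{f_b}}{\sqrt{f_b}+\sqrt{f_d}} .
\end{equation}
As $\mu$ has mass one, $\xi_0$ determines $\lambda$, $\mu$, $u$, $v$ and $\xi$.

Now condition on $X_0=t>s$ in Proposition~\ref{p:limit}(i). The requirement on the past has probability $p^-$. The future may return to $t$ any number of times before it enters $(-\infty,s]$, so the requirement on it has probability $\sum_{j\ge0}(1-w^-)^jp^-=p^-/w^-$. Together with the mirror image, this gives
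\begin{equation}\label{e:H}
\xi\big((-\infty,s]\times dt\big)=H^-(s,t)\,\mu(dt),\qquad \xi\big(ds\times[t,\infty)\big)=H^+(s,t)\,\mu(ds),\qquad s<t .
\end{equation}
We apply the first identity for rational $s$ and the second for rational $t$, and use one-sided continuity. It follows that, for $x$ outside a null set $N$, the two chains have the same $u(x)$, $v(x)$, $H^-(\cdot,x)$ and $H^+(x,\cdot)$. We enlarge $N$ so that it is absorbing and contains the exceptional sets of Lemmas~\ref{l:exc} and \ref{l:root} for both chains.

Fix $t\notin N$ and $s_0<t$. If $H^-(s_0,t)=0$, then $p^-(s_0,t)=0$ for both chains. Suppose that $H^-(s_0,t)>0$. By \eqref{e:down} and \eqref{e:root}, the measure $d_sH^-$ on $(s_0,t)$ does not charge $N$. For $s\notin N$, the chains have the same $\theta^\pm(s,t)$. Therefore \eqref{e:root} shows that the finite measure $\eta(ds):=d_sp^-/p^-$ on $(s_0,t)$ is the same for both chains. Each chain satisfies
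\[
p^-(s,t)=v(t)-\int_{(s,t)}p^-(r,t)\,\eta(dr),\qquad s_0\le s<t .
\]
The difference $D$ of the two solutions satisfies $|D|\le1$ and $|D(s)|\le\int_{(s,t)}|D|\,d\eta$. Iterating $k$ times produces an integral over strictly ordered $k$-tuples, so that $|D|\le\eta((s_0,t))^k/k!$. Hence $D=0$.

The chains thus have the same $p^-(\cdot,t)$ for a.e.\ $t$. By the mirror image, they have the same $p^+(s,\cdot)$ for a.e.\ $s$. Proposition~\ref{p:kernel} gives $P=P'$ a.e., and we already know that $\mu=\mu'$.
\end{proof}

\begin{example}
If $P$ has no atoms, then \eqref{e:down}, \eqref{e:H} and reversibility give the explicit formula
\[
\xi(ds,dt)=2\,p^-(s,t)\,p^+(s,t)\,\mu(ds)R^+(s,dt).
\]
Consider an i.i.d.\ sequence with continuous distribution function $F$, and put $c=1-F(t)+F(s)$. Then $p^-=F(s)/c$, $p^+=(1-F(t))/c$, $R^+(s,dt)=\mu(dt)/c$ and $\lambda=1/3$. This recovers Example~3.4 of \citet{thomas2024}. By Theorem~\ref{t:main}, no dependent reversible chain satisfying \eqref{e:nohold} has this diagram.
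\end{example}

\begin{example}
A stationary scalar diffusion is reversible. Suppose that it has a transition density and is observed at a fixed spacing $h>0$. The limiting diagram of the observations determines the transition operator $e^{hA}$ on $L^2(\mu)$. It therefore determines the self-adjoint generator $A$, however large $h$ is.
\end{example}

Theorem~\ref{t:main} also has a purely analytic form. For a finite symmetric measure $q$ on $\R^2$, let
\[
\En_q(g,h):=\frac12\int\big(g(x)-g(y)\big)\big(h(x)-h(y)\big)\,q(dx,dy).
\]
Call a bounded Borel function \emph{admissible} for $s\le t$ if it equals $0$ on $(-\infty,s]$ and $1$ on $(t,\infty)$. The minimum of $\En_q(g,g)$ over admissible $g$ is the \emph{effective conductance} between these half-lines.

For a reversible chain, let $h_{s,t}(x)$ be the $\P_x$-probability that $X_0,X_1,\dots$ enters $(t,\infty)$ before $(-\infty,s]$. This function is admissible and satisfies $h_{s,t}=Ph_{s,t}$ on $(s,t]$. So for every admissible $g$,
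\begin{equation}\label{e:dirichlet}
\En_q(h_{s,t},g)=\int(h_{s,t}-Ph_{s,t})(g-1)\,d\mu=\int_{(-\infty,s]}Ph_{s,t}\,d\mu=\beta(s,t).
\end{equation}
It follows that $h_{s,t}$ is a minimizer and that $\beta(s,t)$ is the effective conductance. This is the classical Dirichlet principle \citep[Chapter 2]{lyons2016}.

\begin{corollary}\label{c:network}
A finite symmetric Borel measure on $\R^2$ that does not charge the diagonal is determined by its effective conductances between $(-\infty,s]$ and $(t,\infty)$, for $s\le t$.
\end{corollary}

\begin{proof}
Only the zero measure has all of its conductances equal to zero. Given two nonzero measures with equal conductances, normalize them to obtain two reversible chains. Their functions $\beta$ are proportional, so $\xi_0=\xi_0'$. By Theorem~\ref{t:main} the two measures are proportional, and since conductance is homogeneous in $q$, they are equal.
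\end{proof}

\begin{remark}
Repeating a value does not change a diagram, so \eqref{e:nohold} is necessary. The identity \eqref{e:dirichlet} does not use \eqref{e:nohold}, and $\En_q$ ignores the diagonal. Hence for a reversible chain that may stay put, such as a Metropolis chain, $\beta$ determines exactly the restriction of $q$ to the complement of the diagonal.
\end{remark}

\subsection{Identifiability without reversibility}

A process and its time reversal have the same diagram, so some further information is needed. Following \citet{baryshnikov2019}, we mark each bar according to whether its minimum lies to the left or to the right of its maximum. Suppose that there are no ties. Write $\xi=\xi^L+\xi^R$, where $\xi^L$ and $\xi^R$ come from the events $m^->m^+$ and $m^+>m^-$. We call $(\xi^L/\lambda,\xi^R/\lambda)$ the \emph{chiral limiting diagram}.

For ergodic $\X$, this is the a.s.\ limit of the normalized marked diagrams of $X_1,\dots,X_n$. Indeed, a local maximum has the same marked bar in the sample as in the infinite sequence as soon as the sample contains a higher value on each side of it. By the ergodic theorem, this fails for only $o(n)$ indices.

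Call a stationary Markov chain \emph{regular} if, for some open interval $I$, the law of $(X_0,X_1)$ is carried by $I^2$ and has a positive continuous density $q(x,y)$ there, and $f(x):=\int_Iq(x,y)\,dy$ is finite and continuous.

\begin{theorem}\label{t:chiral}
Two regular Markov chains with the same chiral limiting diagram have the same law.
\end{theorem}

\begin{proof}
The death marginal is equivalent to Lebesgue measure on $I$, so it determines $I$. Hats will denote the time-reversed chain. There are no atoms, so $w^\pm=1$, and $p^\pm$ and $\hat p^\pm$ are positive for $s<t$ in $I$. In particular, \eqref{e:pos} holds.

Given $X_0=t$, the variables $m^+$ and $m^-$ are independent. Their distribution functions on $(-\infty,t)$ are the continuous functions $p^-(\cdot,t)$ and $\hat p^-(\cdot,t)$. Therefore
\[
\xi^R=\hat p^-\,d_sp^-\,\mu(dt),\qquad \xi^L=p^-\,d_s\hat p^-\,\mu(dt).
\]
Time reversal gives $\mu(dt)R^-(t,ds)=\mu(ds)\hat R^+(s,dt)$ and $\mu(dt)\hat R^-(t,ds)=\mu(ds)R^+(s,dt)$. With Lemma~\ref{l:exc}, we obtain
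\[
\xi^R=-p^+\,d_t\hat p^+\,\mu(ds),\qquad \xi^L=-\hat p^+\,d_tp^+\,\mu(ds).
\]
Disintegrate the first pair of identities with respect to the death marginal of $\xi$, and the second pair with respect to its birth marginal. As in the theory of competing risks \citep{berman1963}, the hats cancel:
\[
\frac{d_sp^-}{p^-}=\frac{\xi^R(ds\mid t)}{\xi((-\infty,s]\mid t)},\qquad -\frac{d_tp^+}{p^+}=\frac{\xi^L(dt\mid s)}{\xi([t,\infty)\mid s)} .
\]
The right-hand sides do not depend on the normalization. Integrating, we see that the chiral diagram determines $p^-(\cdot,x)/v(x)$ and $p^+(x,\cdot)/u(x)$ for a.e.\ $x$.

It remains to find $u$. Conditioning on the first step gives
\[
v(t)-p^-(s,t)=\int_s^t\frac{q(t,z)}{f(t)}\,\P_z(X_\tau\ge t)\,dz .
\]
The last probability differs from $P(z,[t,\infty))$ by at most $P(z,(s,t))$. By Scheff\'e's lemma, $z\mapsto P(z,\cdot)$ is continuous in total variation. So that probability tends to $u(t)$ as $s\uparrow t$, uniformly in $z\in(s,t)$. This and its mirror image yield
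\[
\lim_{s\uparrow x}\frac{1-p^-(s,x)/v(x)}{x-s}=\frac{q(x,x)\,u(x)}{f(x)\,v(x)},\qquad
\lim_{t\downarrow x}\frac{1-p^+(x,t)/u(x)}{t-x}=\frac{q(x,x)\,v(x)}{f(x)\,u(x)} .
\]
The ratio of these limits is $(u/v)^2$, and $u+v=1$. Hence $u$, $v$, $p^\pm$ and $H^\pm=(p^\pm)^2$ are determined. Proposition~\ref{p:kernel} now determines the kernel. A kernel with a positive density has at most one invariant probability, so $\mu$ is determined as well.
\end{proof}

The next example shows that Theorem~\ref{t:main} needs reversibility, even up to time reversal. It also shows that Theorem~\ref{t:chiral} needs continuity across the diagonal.

\begin{example}\label{ex:fake}
For $a>0$, put $g(x)=a(1-x)+x$ and define a transition density on $(0,1)$ by
\[
p_a(x,y)=\frac{g(y)}{g(x)}\times
\begin{cases}
a\,e^{(1-a)(y-x)}, & y>x,\\
a^{-1}e^{(1/a-1)(y-x)}, & y<x.
\end{cases}
\]
Integration gives $u(x)=a(1-x)/g(x)$ and $v(x)=x/g(x)$, which sum to one. The density is bounded above and below, so there is a stationary ergodic chain with this kernel. It is i.i.d.\ uniform for $a=1$ and dependent otherwise.

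Summed over the number of steps, the density of an increasing path from $x$ to $y$ is $ae^{y-x}g(y)/g(x)$. That of a decreasing path is $a^{-1}e^{x-y}g(y)/g(x)$. We multiply these by $v(y)/u(x)$ and $u(y)/v(x)$, respectively. The successive local extrema then form an alternating Markov chain with transition densities
\[
\frac{y\,e^{y-x}}{1-x}\quad\text{(minimum to maximum)},\qquad \frac{(1-y)\,e^{x-y}}{x}\quad\text{(maximum to minimum)}.
\]
These do not depend on $a$, and the marked diagram depends only on the sequence of extrema. So all of these chains have the chiral limiting diagram of white noise.

The Markov property is also needed in Theorem~\ref{t:main}. The stationary sequence of local extrema of white noise is reversible and has the same $\xi_0$ as white noise.
\end{example}

\subsection{Identifiability of transformed Gaussian sequences}

We now consider processes with arbitrary memory. Let $(Z_n)$ be a stationary ergodic Gaussian sequence with standard normal marginal and correlations $r_k$. Its spectral measure has no atoms \citep{maruyama1949}, so all of its covariance matrices are nonsingular. We call $X_n=g(Z_n)$ a \emph{transformed Gaussian sequence} if $g:\R\to\R$ is continuous and strictly increasing.

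\begin{theorem}\label{t:gauss}
The limiting diagram of a transformed Gaussian sequence determines $g$ and $(r_k)_{k\ge1}$.
\end{theorem}

\begin{proof}
We first recover $r_1$, $r_2$ and $g$ from the two marginals of $\xi_0$. Put
\[
\kappa:=\sqrt{\frac{1-r_1}{1+r_1}},\qquad \varrho:=\frac{r_2-r_1^2}{1-r_1^2}\in(-1,1),\qquad \gamma:=\frac{\kappa^2}{1+\varrho},\qquad A:=\sqrt{\frac{1+\varrho}{1-\varrho}} .
\]
Let $\varphi$ be the standard normal density. Let $\Psi(x)$ be the probability that two standard normal variables with correlation $\varrho$ both exceed $x$. Conditioning on $Z_0$, we find that the birth and death distribution functions of $\xi_0$ at the point $g(z)$ are
\[
U(z)=\lambda^{-1}\int_{-\infty}^z\varphi(y)\Psi(\kappa y)\,dy,\qquad V(z)=\lambda^{-1}\int_{-\infty}^z\varphi(y)\Psi(-\kappa y)\,dy .
\]
The formula for a bivariate orthant probability gives
\begin{equation}\label{e:lambda}
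\lambda=\frac14+\frac1{2\pi}\arcsin\frac{\varrho+\kappa^2}{1+\kappa^2}=\frac14+\frac1{2\pi}\arcsin\Big(1-\frac{1-\varrho}{1+\gamma(1+\varrho)}\Big).
\end{equation}
The bivariate Mills ratio \citep{savage1962} states that $\Psi(\kappa x)\sim A\,e^{-\gamma x^2}/(2\pi\gamma x^2)$ as $x\to\infty$. Hence, at $z=-x$,
\[
\lambda U\sim\frac{\varphi(x)}{x},\qquad \frac VU\sim\frac{A\,e^{-\gamma x^2}}{2\pi\gamma(1+2\gamma)x^2} .
\]
The first relation gives $e^{-x^2/2}\sim\sqrt{2\pi}\,x\lambda U$ and $x^2\sim2\log(1/U)$. Substituting into the second, we get
\[
V\sim\frac{(4\pi)^{\gamma-1}}{\gamma(1+2\gamma)}\,A\lambda^{2\gamma}\;U^{1+2\gamma}\big(\log(1/U)\big)^{\gamma-1},\qquad U\downarrow0 .
\]
The curve traced by $(U,V)$ can be read from $\xi_0$ without knowing $g$. So $\xi_0$ determines $\gamma$ and $A\lambda^{2\gamma}$. For fixed $\gamma$, both $A$ and \eqref{e:lambda} are strictly increasing in $\varrho$. Therefore $\varrho$ is determined, and with it $\kappa$, $r_1$, $r_2$, $\lambda$ and the function $U$. Finally, $g(z)$ is the $U(z)$-quantile of the birth marginal.

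We now know the function \eqref{e:beta} for the sequence $(Z_n)$ itself. Suppose that two such sequences have the same $\beta$ and the same $r_1,\dots,r_{k-1}$, where $k\ge3$. Take $(s,t)=(0,\epsilon)$ in \eqref{e:beta}. The terms of index less than $k$ agree. The terms of index greater than $k$ are probabilities of disjoint events, so their sum is at most $\P(Z_1,\dots,Z_k\in(0,\epsilon])=O(\epsilon^k)$.

Let $c_k>0$ be the density of $(Z_1,\dots,Z_{k-1})$ at the origin, which is the same for both sequences. Let $\alpha_k$ be the partial correlation of $Z_0$ and $Z_k$ given $Z_1,\dots,Z_{k-1}$. The term of index $k$ is
\[
\epsilon^{k-1}c_k\Big(\P(Z_0\le0<Z_k\mid Z_1=\dots=Z_{k-1}=0)+o(1)\Big)=\epsilon^{k-1}c_k\Big(\frac{\arccos\alpha_k}{2\pi}+o(1)\Big).
\]
Letting $\epsilon\downarrow0$ shows that $\alpha_k$ is the same for both sequences. Given $r_1,\dots,r_{k-1}$, it is a strictly increasing affine function of $r_k$. Induction on $k$ completes the proof.
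\end{proof}

These results show what a test based on the diagram can detect. Let $d$ denote the Prokhorov metric.

\begin{corollary}\label{c:test}
Consider either the class of ergodic reversible chains satisfying \eqref{e:nohold} or the class of transformed Gaussian sequences. Fix a member with limiting diagram $\xi_0$ and a level $\alpha\in(0,1)$. Reject this member when $T_n:=d(\xi_{0,n}/\xi_{0,n}(\Delta),\xi_0)$ exceeds its null $(1-\alpha)$-quantile, where $T_n:=1$ if there are no finite bars. This test has level $\alpha$, and its power tends to one against every other member of the class. The same holds for regular Markov chains if marked diagrams are used.
\end{corollary}

\begin{proof}
Under the null, $T_n\to0$ a.s., so the quantile tends to zero. Under an alternative, $T_n\to d(\xi_0',\xi_0)$ a.s. This limit is positive by Theorem~\ref{t:main}, \ref{t:gauss} or \ref{t:chiral}, as appropriate.
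\end{proof}

\section{Stability and rates of convergence}\label{s:rates}

We next quantify Theorem~\ref{t:main}. Fix $\Lambda>1$ and $0<\delta<1/2$. Let $\mathcal M_\Lambda$ be the class of stationary chains on $[0,1]$ for which $(X_0,X_1)$ has a symmetric density with
\[
\Lambda^{-1}\le q(x,y)\le\Lambda,\qquad |q(x,y)-q(x',y)|\le\Lambda|x-x'| .
\]
We describe a chain by its transition frequencies
\[
Q(s,t):=\P(X_0\le s,\ X_1>t),\qquad s\le t .
\]
Their values on $T_\delta:=\{(s,t):\delta\le s\le t\le1-\delta\}$ determine $q$ on $[\delta,1-\delta]^2$. For a function $D$ on $T_\delta$, put
\[
\|D\|^2:=\int_{T_\delta}D(s,t)^2\,ds\,dt+\int_\delta^{1-\delta}D(s,s)^2\,ds .
\]
The letter $K$ denotes positive constants that depend only on $\Lambda$ and $\delta$.

\begin{theorem}\label{t:stable}
For any two chains in $\mathcal M_\Lambda$,
\[
K^{-1}\|Q-Q'\|\le\|\beta-\beta'\|\le K\|Q-Q'\| .
\]
\end{theorem}

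Thus no derivative is lost in passing from transition frequencies to persistent Betti numbers. The statistical consequence is that the diagram supports the same rate as the full sample.

\begin{theorem}\label{t:rate}
Let $\hat\beta_n(s,t):=\beta_{0,n}^{s,t}/n$. For every chain in $\mathcal M_\Lambda$ we have $\E\|\hat\beta_n-\beta\|^2\le K/n$. There is an estimator $\hat Q_n$, depending on the data only through $\hat\beta_n$, such that
\[
\sup_{\mathcal M_\Lambda}\E\|\hat Q_n-Q\|^2\le K/n .
\]
Every estimator based on the whole sample $X_1,\dots,X_n$ has worst-case risk at least $1/(Kn)$ over $\mathcal M_\Lambda$.
\end{theorem}

\begin{remark}
Fix a null chain in $\mathcal M_\Lambda$, and reject it when $\|\hat\beta_n-\beta\|^2>K/(\alpha n)$. By Markov's inequality and the two theorems, this test has level $\alpha$. Its power tends to one along every sequence of alternatives in $\mathcal M_\Lambda$ with $\sqrt n\,\|Q_n'-Q\|\to\infty$.
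\end{remark}

Both theorems are proved at the end of Section~\ref{s:proofs}.

\section{Discussion}\label{s:discuss}

The diagram of a single path forgets most of that path, yet the limiting diagram retains the entire law in the three classes treated here. Persistence is essential for this. On the diagonal we have $\beta(t,t)=Q(t,t)$, so the ordinary Betti curve records only the probability of stepping over each level.

Several questions remain. Our rates cover only the class $\mathcal M_\Lambda$, away from the ends of the state space, and we have not identified the loss of efficiency in the constant. In continuous time, Corollary~\ref{c:network} suggests that a symmetric Markov process on the line should be determined up to a time change. A proof would have to handle paths that oscillate at every scale. It would also be useful to have uniqueness for non-Gaussian linear processes, and for the cubical diagrams of Markov random fields. In the latter case the two sides of a merging point need not be conditionally independent, so the square root at the heart of our argument is not available.

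\section{Proofs}\label{s:proofs}

We prove Proposition~\ref{p:limit}, Lemmas~\ref{l:exc} and \ref{l:root}, and Proposition~\ref{p:kernel}, followed by the two theorems of Section~\ref{s:rates}.

\begin{proof}[Proof of Proposition~\ref{p:limit}]
By Poincar\'e recurrence, an event that occurs at some shift a.s.\ occurs at infinitely many positive and negative shifts. Apply this to $\{X_0>c\}$ for rational $c$, and to $\{X_0=\sup_nX_n\}$. We find that
\begin{equation}\label{e:recur}
\text{a.s.\ there are indices }n>0\text{ and }n<0\text{ with }X_n\ge X_0 .
\end{equation}
This and its mirror image rule out an eventually monotone sequence, so $\lambda>0$. They also show that $m^-$ is attained at a local maximum, so $\xi$ is carried by $\Delta$.

For (i), we compare $E_s\cap\{X_0>s\}$ with the event that $0$ is a local maximum and $m^-\vee m^+\le s<X_0$. By \eqref{e:nohold}, the first event is a.s.\ contained in the second. The converse is immediate if some future value exceeds $X_0$, since $m^+$ is then attained. If none does, note that a value $\le s$ occurs in the past, and hence a.s.\ also in the future.

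For (ii), call a finite maximal block of values $>s$ an excursion above $s$. The event $E_s\cap\{X_0>t\}$ says that $0$ is the leftmost highest point of such an excursion and that its height exceeds $t$. By recurrence, the events in \eqref{e:beta} say, up to a null set, that an excursion of height greater than $t$ begins at time $1$. Decomposing according to the distance between these two marked points and using stationarity, we see that the two probabilities are equal. The quadrants determine $\xi$ by inclusion--exclusion, since rectangles $(s_1,s_2]\times(t_1,t_2]$ with $s_2\le t_1$ generate the Borel sets of $\Delta$ and cover it.

For (iii), mark instead the last index at which the excursion exceeds $t$. This shows that $\beta(s,t)$ is also the intensity of passages from $(t,\infty)$ to $(-\infty,s]$ through $(s,t]$. If $s$ and $t$ are not atoms of $\mu$, this is the function \eqref{e:beta} for $-\X$, evaluated at $(-t,-s)$. The two measures in (iii) thus agree on all quadrants whose coordinates avoid a countable set, and so they are equal.

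For (iv), let $U_i$ indicate that one of the events in \eqref{e:beta} occurs after a shift by $i$. Associate with each run counted by $\beta_{0,n}^{s,t}$ its last index with a value $\le s$. This index has $U_i=1$ unless the run ends at $n$, and every $i\le n$ with $U_i=1$ arises in this way. Therefore
\begin{equation}\label{e:count}
0\le\beta_{0,n}^{s,t}-\sum_{i=1}^nU_i\le1 .
\end{equation}
By the ergodic theorem, $\xi_{0,n}/n$ a.s.\ converges to $\xi$ on all rational rectangles of the above form. Each interior local maximum ends exactly one finite bar, so $\xi_{0,n}(\Delta)/n\to\lambda$ a.s. Every open subset of $\Delta$ is a countable disjoint union of such rectangles, and the portmanteau theorem gives (iv).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:exc}]
Let $T$ be the first $n\ge1$ with $X_n\ge t$. By \eqref{e:recur}, $T$ is finite $\P_t$-a.s.\ for $\mu$-a.e.\ $t$. With $m:=\min_{0\le n<T}X_n$, we have for $s<t$ that
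\[
p^-(s,t)=\P_t(m\le s),\qquad 1-w^-(s,t)=\P_t(m>s,\ X_T=t).
\]
This gives the monotonicity and right-continuity of $p^-$ and $w^-$, and the identity $p^-(t-,t)=v(t)$. The ratio $p^-/w^-$ is the $\P_t$-probability of entering $(-\infty,s]$ before $(t,\infty)$, so $H^-$ is monotone too. Its right-continuity is clear where $w^->0$, and elsewhere follows from $H^-\le p^-$.

On $\{m<t\}$, cut the path at the first time $m$ is attained. The first piece is counted by $R^-(t,ds)$. The second piece starts at $s$ and must enter $[t,\infty)$ before $(-\infty,s)$. Summing over the number of returns to $s$, this has probability $\sum_{j\ge0}(1-w^+)^jp^+=p^+/w^+$. If we also require $X_T=t$, the probability is $e^+/w^+$. This proves \eqref{e:down}. The statements for fixed $s$ are the mirror image.

Now fix any $t$. The set $\{s<t:p^-(s,t)=0\}$ is empty or a countable union of half-lines $(-\infty,s_j]$ with $p^-(s_j,t)=0$. A path counted by $R^-(t,(-\infty,s_j])$ leaves $(s_j,t)$ downwards, so each of these half-lines is $R^-(t,\cdot)$-null. Thus $p^->0$ a.e.\ for $\mu(dt)R^-(t,ds)$. Likewise $p^+>0$ a.e.\ for $\mu(ds)R^+(s,dt)$. For a reversible chain these two measures coincide, which gives \eqref{e:pos}.
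\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:root}]
Let $N$ be an absorbing null set containing the exceptional points of Lemma~\ref{l:exc}, and fix $t\notin N$. On $[s_0,t)$, the functions $p^-$ and $w^-$ are bounded away from zero. By \eqref{e:down}, we have $d_sw^-\ll d_sp^-$, and both measures are carried by the points $s\notin N$ with $p^+(s,t)>0$. At such points, define
\[
x:=\frac{e^-}{p^-}\cdot\frac{p^+}{w^+},\qquad y:=\frac{e^+}{p^+}\cdot\frac{p^-}{w^-} .
\]
Both lie in $[0,1]$. From \eqref{e:down} we get
\begin{equation}\label{e:wy}
\frac{d_sw^-}{w^-}=y\,\frac{d_sp^-}{p^-} .
\end{equation}
Evaluating \eqref{e:down} on $\{s\}$ and \eqref{e:up} on $\{t\}$ gives
\[
\frac{p^-(s-,t)}{p^-(s,t)}=1-x,\qquad \frac{p^+(s,t+)}{p^+(s,t)}=1-y,\qquad \frac{w^-(s-,t)}{w^-(s,t)}=\frac{w^+(s,t+)}{w^+(s,t)}=1-xy .
\]
For $s>s_0$ we have $p^-(s-,t)>0$, so that $x<1$. Consequently,
\[
\theta^-=\frac{(1-x)^2}{1-xy},\qquad \theta^+=\frac{(1-y)^2}{1-xy},\qquad 1+\sqrt{\theta^-\theta^+}=\frac{2-x-y}{1-xy} .
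\]
At an atom of $d_sp^-$, the left side of \eqref{e:root} has mass
\[
1-\theta^-=x\cdot\frac{2-x-y}{1-xy},
\]
and $d_sp^-/p^-$ has mass $x$. So the atomic parts in \eqref{e:root} agree. Away from the atoms we have $x=0$. The chain rule for the continuous parts and \eqref{e:wy} then give
\[
\frac{d_sH^-}{H^-}=2\,\frac{d_sp^-}{p^-}-\frac{d_sw^-}{w^-}=(2-y)\,\frac{d_sp^-}{p^-},
\]
which is \eqref{e:root} with $x=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:kernel}]
Choose an absorbing null set $N$ such that, for starting points outside $N$, the hypotheses, Lemma~\ref{l:exc} and \eqref{e:pos} hold for both chains. All starting points below lie outside $N$.

\emph{Paths between their extremes.} For either chain, $R^-(t,\cdot)$ is carried by $\{s\notin N:p^-p^+>0\}$. On this set, $w^\pm=(p^\pm)^2/H^\pm$ is the same for both chains, and \eqref{e:down} gives $R^-(t,ds)=(w^+/p^+)\,d_sp^-$. So the chains have the same $R^-$, and likewise the same $R^+$. Now allow returns to the starting point, and define
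\begin{align*}
Z^+(s,A)&:=\sum_{n\ge1}\P_s\big(X_n\in A;\ s\le X_j<X_n\text{ for }0\le j<n\big),\\
Z^-(t,A)&:=\sum_{n\ge1}\P_t\big(X_n\in A;\ X_n<X_j\le t\text{ for }0\le j<n\big).
\end{align*}
Such a path consists of some number of loops at its starting point, followed by a path counted by $R^\pm$. If the extreme values are $s<t$, each loop has probability $1-w^\pm(s,t)$. Hence $Z^+(s,dt)=R^+(s,dt)/w^+(s,t)$ and $Z^-(t,ds)=R^-(t,ds)/w^-(s,t)$. Both kernels are therefore common to the two chains.

\emph{Paths ending at a record.} For $c<z$, define
\[
G_c(z,A):=\sum_{n\ge0}\P_z\big(X_n\in A;\ c<X_j<X_n\text{ for }0\le j<n\big).
\]
Consider a path counted here with $n\ge1$. Cut it at the first time it attains its minimum. Cut the part before that time at the first time it attains its own maximum. Continue, alternating between minima and maxima, until time $0$ is reached. The cutting times strictly decrease, so the procedure ends.

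In forward order, the values at the cuts and at the endpoint form a sequence $z=z_0,z_1,\dots,z_k=X_n$ in $(c,\infty)$. Its increments alternate in sign, strictly increase in absolute value, and end with a positive one. Each rising piece is a path counted by $Z^+$, and each falling piece is counted by $Z^-$.

Conversely, concatenate such pieces along any such sequence. By induction, each $z_i$ with $i\ge1$ lies strictly outside the range of the path before it. So the resulting path is counted by $G_c$, and the cutting procedure returns the same pieces. The Markov property therefore gives
\[
G_c(z,A)=\mathbf 1_A(z)+\sum_{k\ge1}\int Z^{\epsilon_1}(z,dz_1)\cdots Z^{\epsilon_k}(z_{k-1},dz_k)\,\mathbf 1_A(z_k).
\]
Here the signs $\epsilon_i$ alternate, $\epsilon_k=+$, and the integral runs over the sequences just described. Neither chain enters $N$, so $G_c(z,\cdot)=G_c'(z,\cdot)$ for all $z\notin N$ and $c<z$.

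\emph{The first step.} Fix $c\notin N$. Let $\sigma$ and $\sigma'$ be the restrictions of $P(c,\cdot)$ and $P'(c,\cdot)$ to $(c,\infty)$, and put $\nu:=R^+(c,\cdot)$. The Markov property at time $1$ gives $\nu=\sigma G_c$ and $\nu=\sigma'G_c'$. As $\sigma'(N)=0$, we also have $\nu=\sigma'G_c$.

Let $L_c$ be the ladder kernel of the first chain,
\[
L_c(z,A):=\sum_{n\ge1}\P_z\big(X_n\in A\cap(z,\infty);\ c<X_j\le z\text{ for }0\le j<n\big).
\]
Cutting a path at the first time it attains $\max_{j<n}X_j$ shows that $G_c=\mathrm{Id}+G_cL_c$. Therefore
\[
\sigma+\nu L_c=\nu=\sigma'+\nu L_c .
\]
By \eqref{e:up}, the measure $(p^-/w^-)(c,t)\,\nu(dt)$ is finite, and by \eqref{e:pos} its density is positive $\nu$-a.e. So $\nu$ is $\sigma$-finite. We may thus cancel $\nu L_c$ on sets of finite $\nu$-measure and conclude that $\sigma=\sigma'$. The mirror image shows that the kernels also agree on $(-\infty,c)$, and \eqref{e:nohold} finishes the proof.
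\end{proof}

The stability proof compares two Dirichlet forms by evaluating both on the same pair of harmonic functions. This device is borrowed from the inverse conductivity problem \citep{alessandrini1988}.

\begin{proof}[Proof of Theorem~\ref{t:stable}]
Let $f$ be the marginal density of a chain in $\mathcal M_\Lambda$. The transition density $q(x,y)/f(x)$ is at least $\Lambda^{-2}$. For any Borel $h$ with values in $[0,1]$, the quotient rule shows that $Ph$ is Lipschitz with constant $L:=2\Lambda^2$.

Fix $(s,t)\in T_\delta$ with $s<t$, and let $h=h_{s,t}$. On $(s,t]$ we have $h=Ph$, and this lies in $[c,1-c]$ for $c:=\delta\Lambda^{-2}$. Hence $h$ is left-continuous, and its Stieltjes measure is
\begin{equation}\label{e:dh}
dh=a\,\delta_s+b\,\delta_t+k(x)\mathbf 1_{(s,t)}(x)\,dx,\qquad a,b\in[c,1],\quad|k|\le L .
\end{equation}
The same holds for the corresponding function $h'$ of the second chain, with coefficients $a'$ and $b'$. Writing increments as integrals and using Fubini's theorem, we get
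\[
\En_q(h,h')=\iint Q(x\wedge y,x\vee y)\,dh(x)\,dh'(y).
\]
Put $D:=Q-Q'$ and $B:=\beta-\beta'$. Both $h$ and $h'$ are admissible, so \eqref{e:dirichlet} yields
\[
B(s,t)=\En_q(h,h')-\En_{q'}(h,h')=\iint D(x\wedge y,x\vee y)\,dh(x)\,dh'(y).
\]
Moreover, $B(x,x)=D(x,x)$. Expanding by \eqref{e:dh}, we obtain
\begin{multline}\label{e:volterra}
\big|B(s,t)-(ab'+a'b)D(s,t)\big|\le|D(s,s)|+|D(t,t)|\\
+2L\int_s^t\big(|D(s,y)|+|D(y,t)|\big)\,dy+2L^2\iint_{s<x<y<t}|D(x,y)|\,dx\,dy ,
\end{multline}
where $2c^2\le ab'+a'b\le2$.

For $0\le\ell<1-2\delta$, let $D_\ell$ and $B_\ell$ be the norms of $s\mapsto D(s,s+\ell)$ and $s\mapsto B(s,s+\ell)$ in $L^2([\delta,1-\delta-\ell])$. Then $D_0=B_0$ and $\|D\|^2=D_0^2+\int D_\ell^2\,d\ell$, and similarly for $B$. Set $t=s+\ell$ in \eqref{e:volterra} and apply Minkowski's integral inequality in $s$. This gives
\[
B_\ell\le K\Big(D_\ell+D_0+\int_0^\ell D_j\,dj\Big),\qquad D_\ell\le K\Big(B_\ell+B_0+\int_0^\ell D_j\,dj\Big).
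\]
The first inequality implies $\|B\|\le K\|D\|$. Gronwall's lemma turns the second into
\[
D_\ell\le K\Big(B_\ell+B_0+\int_0^\ell B_j\,dj\Big),
\]
and so $\|D\|\le K\|B\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
Replacing one observation by $+\infty$ changes $\beta_{0,n}^{s,t}$ by at most $1$. Hence any change of one observation alters it by at most $2$. Since the transition density is at least $\Lambda^{-2}$, two copies of the chain with different starting points can be coupled so that the expected number of times at which they disagree is at most $\sum_{k\ge0}(1-\Lambda^{-2})^k=\Lambda^2$.

It follows that the increments of the martingale $\E[\beta_{0,n}^{s,t}\mid X_1,\dots,X_i]$ are bounded by $2\Lambda^2$, and so $\Var(\beta_{0,n}^{s,t})\le4\Lambda^4n$. By \eqref{e:count}, the bias of $\hat\beta_n(s,t)$ is at most $1/n$. Integrating gives $\E\|\hat\beta_n-\beta\|^2\le K/n$.

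Choose a sequence of chains in $\mathcal M_\Lambda$ whose functions $\beta^{(j)}$ are $\|\cdot\|$-dense among those of the class. Let $J$ be the first index for which $\|\hat\beta_n-\beta^{(J)}\|$ is within $n^{-1/2}$ of its infimum, and put $\hat Q_n:=Q^{(J)}$. Then
\[
\|\beta^{(J)}-\beta\|\le2\|\hat\beta_n-\beta\|+n^{-1/2},
\]
and Theorem~\ref{t:stable} gives the upper bound.

For the lower bound, consider $q_\vartheta(x,y)=1+\vartheta\cos(\pi x)\cos(\pi y)$ with $\vartheta=\vartheta_0n^{-1/2}$. For small $\vartheta_0>0$, this chain belongs to $\mathcal M_\Lambda$ and has uniform marginal. The Kullback--Leibler divergence of its sample from an i.i.d.\ uniform sample is at most $n\vartheta^2=\vartheta_0^2$. The transition frequencies of the two chains differ by $-\vartheta\pi^{-2}\sin(\pi s)\sin(\pi t)$, whose norm is at least $\vartheta/K$. Le Cam's two-point bound \citep[Section 2.4]{tsybakov2009} gives a worst-case risk of at least $1/(Kn)$.
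\end{proof}

\end{document}
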